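# Transversal polytopes of all finite groups, and assignment polytopes of all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lee recently proved that the transversal polytope of the Cayley table of an abelian group of order $n$ has dimension $(n-1)(n-2)$ whenever it is nonempty. We prove this for every finite group. We also determine the dimension of every nonempty multi-index assignment polytope, with no restriction on the parameters.

## 1. Introduction

Let $G$ be a group of order $n$. The *cell* $(a,b)\in G\times G$ of its Cayley table has row $a$, column $b$ and symbol $ab$. A *line* is the set of cells with a given row, column or symbol. A *transversal* is a set of cells meeting every line exactly once. Let $\mathcal T(G)$ be the convex hull of the incidence vectors of the transversals. The $3n$ line equations have rank $3n-2$, so
$$\dim\mathcal T(G)\le (n-1)(n-2).$$

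Call $G$ *good* if its Sylow 2-subgroups are trivial or noncyclic. Hall and Paige [HP] proved that a group with a transversal is good. The converse is due to Wilcox [W], Evans [E2] and Bray [B+].

Lee [L, §5] proved that the dimension bound is attained by every good abelian group. He checked it by computer for the good groups of order at most 21, and left the nonabelian case open. For sufficiently large good groups, equality can also be deduced from the completion theorem of Müyesser and Pokrovskiy [MP] by exchanging four cells. That argument applies only above an unspecified order, and we do not use it.

**Theorem A.** *For every good finite group $G$ of order $n$, $\dim\mathcal T(G)=(n-1)(n-2)$. Equivalently, whenever a group table has a transversal, every linear equation satisfied by all its transversals is a combination of the line equations.*

For the second result, let $n\ge2$ and $1\le s<k$. An *orthogonal array* of index one is a set $C\subseteq[n]^k$ whose projection to any $s$ coordinates is a bijection onto $[n]^s$. The assignment polytope $P_n^{(k,s)}$ is the convex hull of the incidence vectors of these arrays. Its linear relaxation has dimension
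$$L_n^{(k,s)}=\sum_{j>s}\binom kj(n-1)^j .$$

Appa, Magos and Mourtos [AMM] expected the two dimensions to agree, and proved this in most cases with $s\le2$. Bulutoglu [Bu] gave a sufficient condition in terms of divisibility. Lee [L, §4] found the first counterexamples. He determined the dimension for prime powers $n$ with $k\le n+1$, for two families with $k=n+2$, and for products of these cases. We settle all cases.

**Theorem B.** *If $P_n^{(k,s)}$ is nonempty, then*
$$
\dim P_n^{(k,s)}=\begin{cases}
2^{k-1}-1,& (n,s)=(2,1),\\
L_n^{(k,s)}-\binom{k}{n+1}(n-1)^{n+1},& n=s+1\ge3,\\
L_n^{(k,s)},&\text{otherwise.}
\end{cases}
$$
*In particular, the two dimensions differ exactly when $s=n-1$ and $k\ge n+1$.*

**Method and quoted results.** For a nonabelian group, the permutation representation on cells need not be multiplicity-free. We replace Lee's pairs of characters by invariant tensors (§2), and exclude these by induction on $|G|$. The underlying constructions of transversals come from, or extend, those of Hall–Paige, Evans and Wilcox. The new point is that they are flexible enough to exclude every additional equation.

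Beyond textbook facts, the proof of Theorem A uses two quoted results, stated as Lemma 4.2 and Theorem 5.3. The second rests on the classification of finite simple groups and is not needed when $G$ is solvable.

## 2. Obstructions

Functions on cells may take values in any finite-dimensional complex vector space, and we write $f(S)=\sum_{e\in S}f(e)$. A *line function* has the form $f(a,b)=f_1(a)+f_2(b)+f_3(ab)$.

The space of scalar line functions is the orthogonal sum of the constants and the mean-zero functions of the row, of the column and of the symbol. It therefore has dimension $3n-2$, and the following holds.

> **(L)** A line function with sum zero on every row and column depends only on the symbol. If it has sum zero on every line, it is zero.

Call $G$ *tight* if it has a transversal and every function with constant sum on the transversals is a line function. By linear duality, this says that $\mathcal T(G)$ is nonempty of dimension $(n-1)(n-2)$. So we must prove that good groups are tight.

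Write $[x,y,z]$ for the cell $(xy^{-1},yz^{-1})$. Two triples give the same cell exactly when they differ by a common right factor. A line is obtained by fixing two coordinates and varying the third. Hence $G^3$, acting by left multiplication, and $S_3$, permuting the coordinates, both permute the lines and the transversals. Since $G^3$ is transitive on cells, all cells lie in the same number of transversals.

Let $(\rho_i,V_i)$, $i=1,2,3$, be nontrivial irreducible unitary representations of $G$. Let $0\ne v\in V_1\otimes V_2\otimes V_3$ satisfy $(g\otimes g\otimes g)v=v$ for all $g\in G$. Put
$$
\Phi[x,y,z]=(x\otimes y\otimes z)v,\qquad\text{that is,}\qquad \Phi(a,b)=(a\otimes1\otimes b^{-1})v .
$$
Then $\Phi$ has sum zero on every line. Its values span the irreducible $G^3$-module $V_1\otimes V_2\otimes V_3$.

Call $v$ an *obstruction* if $\Phi(T)=0$ for every transversal $T$. By the $S_3$-symmetry, permuting the tensor factors of an obstruction gives an obstruction.

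**Lemma 2.1.** *A group with a transversal is tight if and only if it has no obstruction.*

*Proof.* If $v$ is an obstruction, then $\Phi$ is not a line function, by (L). So $G$ is not tight.

Conversely, suppose $G$ is not tight. After subtracting a line function, we obtain a nonzero scalar function with zero line sums and constant sum on transversals. Averaging over all transversals shows that the constant is zero.

The functions with sum zero on all lines and all transversals thus form a nonzero $G^3$-module. Take an irreducible submodule $W$, and write $W^*=V_1\otimes V_2\otimes V_3$ with the $V_i$ irreducible. Send each cell to evaluation at that cell, an element of $W^*$. This map is nonzero and equivariant, so it is $[x,y,z]\mapsto(x\otimes y\otimes z)v$ for a nonzero diagonally invariant $v$. Its line sums vanish, so no $V_i$ is trivial. Its transversal sums vanish, so $v$ is an obstruction. ∎

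**Lemma 2.2.** *For $v$ as above and $A\in\operatorname{End}(V_1)$,*
$$\langle(A\otimes1\otimes1)v,v\rangle=\frac{\operatorname{tr}A}{\dim V_1}\|v\|^2 .$$
*In particular, $(A\otimes1\otimes1)v=0$ implies $A=0$.*

*Proof.* The left side is unchanged when $A$ is conjugated by $\rho_1(g)$. Average over $g$ and use Schur's lemma. For the last statement, apply the formula to $A^*A$. ∎

For $H\le G$, put $e_H=|H|^{-1}\sum_{h\in H}h$ and $e_H^\perp=1-e_H$. Call $H$ *extendable* if some transversal of $G$ contains a transversal of $H$. The latter can then be replaced by any other transversal of $H$. (This replacement is also used to study parities of complete mappings; see [WYF].)

**Lemma 2.3.** *If $H\le G$ is tight and extendable, then every obstruction $v$ of $G$ satisfies $(e_H^\perp\otimes e_H^\perp\otimes e_H^\perp)v=0$.*

*Proof.* The restriction of $\Phi$ to $H\times H$ has constant sum on the transversals of $H$, so it is a line function. Thus, for $x,y,z\in H$, the function $(x\otimes y\otimes z)v$ is a sum of three functions, each independent of one variable.

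Write $e_H^\perp=\sum_{h\in H}\lambda(h)h$, so that $\sum_h\lambda(h)=0$. Multiply by $\lambda(x)\lambda(y)\lambda(z)$ and sum over $x,y,z$. ∎

The base case of the induction is known [L, §3]. We include the proof.

**Lemma 2.4.** *The additive group of $\mathbb F_q$ is tight for $q\ge3$.*

*Proof.* For $\lambda\ne0,-1$, the set $T_\lambda=\{(a,\lambda a):a\in\mathbb F_q\}$ is a transversal. Fix a nontrivial additive character $\psi$. An obstruction would have $\rho_i(x)=\psi(u_ix)$ with all $u_i\ne0$ and $u_1+u_2+u_3=0$. But then $\lambda=u_1/u_3\neq 0,-1$ gives $\Phi(T_\lambda)=qv\ne0$. ∎

## 3. Extensions

**Proposition 3.1.** *Let $N$ be a proper normal subgroup of $G$ such that $Q=G/N$ is tight. Suppose that either*

*(a) $N$ is tight, or*

*(b) $|N|=2$ and $|Q|$ is even.*

*Then $G$ is tight.*

*Proof.* We regard elements of $Q$ as cosets and write $\bar b=bN$. Fix $\theta\in Q$ of prime order $p$, with $p=2$ in case (b).

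**Step 1: two sets of cells meeting the same lines.** Let $T=\{(\tau(\beta),\beta):\beta\in Q\}$ be any transversal of $Q$, and put $\sigma(\beta)=\tau(\beta)\beta$.

Form a bipartite multigraph on two copies of $Q/\langle\theta\rangle$, with an edge from $\beta\langle\theta\rangle$ to $\sigma(\beta)\langle\theta\rangle$ for each $\beta\in Q$. It is $p$-regular, so it decomposes into perfect matchings. Hence there is a set $M\subseteq Q$, containing any prescribed element, such that both $M$ and $\sigma(M)$ are sets of left coset representatives for $\langle\theta\rangle$.

Choose arbitrary elements $g\in\theta$, $b_\beta\in\beta$ for $\beta\in M$, and $c_\gamma\in\gamma$ for $\gamma\in\sigma(M)$. Extend the last two choices to all of $Q$ by
$$
b_{\beta\theta^i}=b_\beta g^i,\qquad c_{\gamma\theta^i}=c_\gamma g^i\qquad(\beta\in M,\ \gamma\in\sigma(M),\ 0\le i<p).
$$
For every $\beta\in Q$ we have
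$$b_\beta^{-1}b_{\beta\theta^{-1}}=c_{\sigma(\beta)}^{-1}c_{\sigma(\beta)\theta^{-1}},$$
because both sides equal $g^{p-1}$ if $\beta\in M$, and $g^{-1}$ otherwise. Put $a_\beta=c_{\sigma(\beta)}b_\beta^{-1}\in\tau(\beta)$ and
$$
S=\{(a_\beta,b_\beta):\beta\in Q\},\qquad S'=\{(a_\beta,b_{\beta\theta^{-1}}):\beta\in Q\}.
$$
These cells have symbols $c_{\sigma(\beta)}$ and $c_{\sigma(\beta)\theta^{-1}}$, respectively. So $S$ and $S'$ meet the same lines, each once.

**Step 2: transversals of $G$.** In case (a), the preimage of a cell of $Q$ is a $G^3$-translate of $N\times N$. It therefore has a transversal through any one of its cells. Choosing one above each cell of $T$ gives a transversal $\widehat T$ of $G$ containing $S$. The set $(\widehat T\setminus S)\cup S'$ is another transversal. Taking $T$ through $(1,1)$ shows that $N$ is extendable.

In case (b) we use Wilcox's construction [W, Proposition 7]. Write $N=\{1,z\}$, so that $z$ is central. Put $z_\beta=1$ for $\beta\in M$ and $z_\beta=z$ otherwise. Let
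$$
\widehat T=\{(a_\beta z_\beta,\ b_\beta),\ (a_\beta z_\beta z,\ b_{\beta\theta}z):\beta\in Q\}.
$$
Every row and column occurs once. The symbols are $c_{\sigma(\beta)}z_\beta$ and $c_{\sigma(\beta)\theta}z_\beta$. If $\sigma(\beta)\theta=\sigma(\beta')$, then exactly one of $\beta,\beta'$ lies in $M$, so $z_\beta\ne z_{\beta'}$. The symbols are therefore distinct, and $\widehat T$ is a transversal.

Now suppose that $v$ is an obstruction of $G$. Since $N$ is normal, each $V_i^N$ is $0$ or $V_i$. If $N$ acts trivially on two factors, the invariance of $v$ shows that it acts trivially on the third. So it acts trivially on none, on all three, or on exactly one.

**Step 3: none or all three.** Suppose that every $V_i^N$ is zero. In case (a), Lemma 2.3 gives $v=0$. In case (b), $z$ acts as $-1$ on each factor, so $v=-v$. Both are impossible.

Suppose that $N$ acts trivially on all three factors, so that $\Phi$ descends to $Q$. The vectors $\Phi(T)$, for transversals $T$ of $Q$, span a $Q^3$-submodule. It is nonzero because $Q$ is tight, so it is the whole tensor product.

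In case (a), this contradicts $0=\Phi(\widehat T)=|N|\Phi(T)$. In case (b),
$$0=\Phi(\widehat T)=(1\otimes1\otimes(1+\theta))\Phi(T)$$
for every $T$, so $\rho_3(\theta)=-1$. By symmetry, $\rho_i(\theta)=-1$ for all $i$. This contradicts the invariance of $v$.

**Step 4: exactly one.** We may assume that $N$ acts trivially on $V_1$ and that $V_3^N=0$. In both cases $\Phi(S)=\Phi(S')$. In case (a), compare the two transversals of Step 2. In case (b), $\rho_1(z)=1$ and $\rho_3(z)=-1$ give $\Phi(\widehat T)=\Phi(S)-\Phi(S')$.

Fix $T$, and for $b\in G$ put
$$
\Psi(b)=\bigl((\tau(\bar b)-\tau(\bar b\theta))\otimes1\otimes b^{-1}\bigr)v .
$$
This function has mean zero on every coset of $N$. The equation $\Phi(S)=\Phi(S')$ reads
$$\sum_{\beta\in M}\sum_{i=0}^{p-1}\Psi(b_\beta g^i)=0 .$$
Given $b\in G$, choose $M$ containing $\bar b$, take $b_{\bar b}=b$, and average over the choices of the other $b_\beta$ with $\beta\in M$. We obtain
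$$
\sum_{i=0}^{p-1}\Psi(bg^i)=0\qquad\text{for all }b\in G,\ g\in\theta. \tag{1}
$$

Comparing (1) for $b$ and for $bg$ gives $\Psi(bg^p)=\Psi(b)$. Thus $\Psi$ is invariant under right multiplication by
$$N_0=\langle g^p:g\in\theta\rangle\le N .$$
The preimage of $\langle\theta\rangle$ in $G$ preserves the coset $\theta$ under conjugation, so it normalizes $N_0$. Every element of $\theta/N_0$ has order $p$. For $0<i<p$, the $i$th power map $\theta/N_0\to\theta^i/N_0$ is therefore injective, hence bijective.

Average (1) over $g\in\theta$. Each term with $i>0$ becomes the mean of $\Psi$ on a coset of $N$, which is zero. Hence $\Psi(b)=0$ for all $b$. Taking $b=1$ and using Lemma 2.2, we conclude that
$$\rho_1(\tau(1))=\rho_1(\tau(\theta))\qquad\text{for every transversal }T\text{ of }Q. \tag{2}$$

Define $f$ on $Q\times Q$ by $f(\alpha,1)=\rho_1(\alpha)$, $f(\alpha,\theta)=-\rho_1(\alpha)$, and $f=0$ on all other columns. By (2) and the tightness of $Q$, it is a line function. Its row and column sums vanish, so by (L) it depends only on the symbol. But $|Q|\ge3$, since the group of order 2 has no transversal. Thus $f$ vanishes on a whole column, and hence everywhere. This is a contradiction. ∎

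## 4. Subgroups of index two

The existence of a transversal in the following situation is due to Evans [E1]; see [W, Proposition 11].

**Proposition 4.1.** *Let $N$ be a tight subgroup of index two in $G$. Let $s,t\in G\setminus N$ be 2-elements that generate nonconjugate subgroups, and suppose that $2|\langle s\rangle||\langle t\rangle|<|G|$. Then $G$ is tight.*

*Proof.* For each double coset $D=\langle s\rangle c_0\langle t\rangle$, with $c_0\in N$ fixed, we have
$$D\cap N=\{s^ic_0t^j:i\equiv j \pmod 2\}.$$
Define $\varepsilon_D$ on $N$ by $\varepsilon_D(s^ic_0t^j)=(-1)^i$, and $\varepsilon_D=0$ outside $D$. This is well defined, since an equation $s^ic_0t^j=c_0$ with $i,j$ odd would make $\langle s\rangle$ and $\langle t\rangle$ conjugate.

Let $\varepsilon=\sum_D\pm\varepsilon_D$, with arbitrary signs. Then $\varepsilon(sct^{\pm1})=-\varepsilon(c)$ for $c\in N$. Given a transversal $T$ of $N$, replace each $(a,b)\in T$ by
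$$
(a,b),\ (sa,bt)\quad\text{if }\varepsilon(ab)=1,\qquad\qquad (sa,b),\ (a,bt)\quad\text{if }\varepsilon(ab)=-1 .
$$
Every row and column of $G$ occurs once. The symbols $c$ and $sct$ with $\varepsilon(c)=1$ cover $N$. The symbols $ct$ and $(sct^{-1})t$ with $\varepsilon(c)=-1$ cover $Nt$. So we have a transversal of $G$.

Suppose that $v$ is an obstruction, and put $X_\pm=(1\pm s)\otimes1\otimes(1\pm t^{-1})$. Then
$$\sum_{(a,b)\in T}\bigl(X_++\varepsilon(ab)X_-\bigr)\Phi(a,b)=0 .$$
Varying the signs shows that $X_+\Phi$ and all the functions
$$f_D(a,b)=\varepsilon_D(ab)X_-\Phi(a,b)$$
have sum zero on every transversal of $N$. They are therefore line functions on $N\times N$.

If $X_\pm\Phi$ vanishes on $N\times N$, then $X_\pm=0$. Indeed, $\Phi(s^ia,bt^j)=(s^i\otimes1\otimes t^{-j})\Phi(a,b)$, and this operator commutes with $X_\pm$. So $X_\pm$ kills all values of $\Phi$.

*Claim 1. If $V_2^N=0$, then $\rho_1(s)=1$ or $\rho_3(t)=1$.*

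Write $f_D(a,b)=f_1(a)+f_2(b)+f_3(ab)$. It vanishes whenever $ab\in Z=N\setminus D$. For $c,c'\in Z$, the difference $f_1(cb^{-1})-f_1(c'b^{-1})$ is thus independent of $b$. Summing over $b\in N$ shows that it is zero.

The hypothesis on orders gives $|Z|>|N|/2$, so $ZZ^{-1}=N$. Hence $f_1$ is constant, and then so is $f_2$. Thus $f_D$ depends only on the symbol.

A symbol line of $N$ has the form $\{[x,y,z]:y\in N\}$, and $f_D$ has sum zero on it because $V_2^N=0$. So $f_D=0$ for every $D$. Hence $X_-=0$, which proves the claim.

*Claim 2. If all $V_i^N=0$, then $\rho_1(s)=-1$ or $\rho_3(t)=-1$.*

Here $X_+\Phi$ has sum zero on all lines of $N$. By (L) it vanishes on $N\times N$, so $X_+=0$.

Both claims remain true after any permutation of the factors.

Suppose that all $V_i^N=0$. For $i\ne j$, the claims show that one of $\rho_i(s),\rho_j(t)$ is the scalar $1$ and the other is $-1$. Multiplying over $(i,j)=(1,2),(2,3),(3,1)$ gives
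$$\prod_i\rho_i(s)\prod_j\rho_j(t)=-1 .$$
But both products equal $1$, by the invariance of $v$.

Otherwise we may assume that $V_1$ is the sign representation of $G/N$. If $N$ acted trivially on a second factor, all three factors would be the sign representation, which invariance excludes. So $V_2^N=V_3^N=0$. Since $\rho_1(s)=-1$, Claim 1 gives $\rho_2(t)=1$ and $\rho_3(t)=1$. Then $(t\otimes t\otimes t)v=-v$, again a contradiction. ∎

The next two lemmas supply $s$ and $t$ in a minimal counterexample.

**Lemma 4.2** (Wilcox [W, Lemma 10]). *If $G$ is good and $N$ has index two in $G$, then the cyclic subgroups generated by 2-elements of $G\setminus N$ are not all conjugate in $G$.*

**Lemma 4.3.** *Suppose that $G$ has a noncyclic Sylow 2-subgroup $P\ne G$ and no nontrivial normal subgroup of odd order. Suppose that every proper quotient of $G$ has cyclic, possibly trivial, Sylow 2-subgroups. If $A,B$ are nontrivial nonconjugate cyclic 2-subgroups of $G$, then $2|A||B|<|G|$.*

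*Proof.* Let $F$ be the largest normal 2-subgroup of $G$.

Suppose first that $F=1$, and let $u$ be the involution in $A$. The subgroup $A$ is not a Sylow subgroup, and its normalizer centralizes $u$. So $|C_G(u)|\ge2|A|$.

Some conjugate of $u$ does not commute with $u$, since otherwise the conjugates would generate a normal 2-subgroup. The $A$-orbit of this conjugate is regular, so $u$ has more than $|A|$ conjugates. Hence $|G|>2|A|^2$. Likewise $|G|>2|B|^2$, and the result follows.

Now suppose that $F\ne1$. By Burnside's normal complement theorem, $G/F=O\rtimes C$, where $O\neq1$ has odd order and $C$ is cyclic of order $2^e$.

The subgroup $F^2$ generated by the squares in $F$ is normal in $G$ and lies in the Frattini subgroup of $P$. So $P/F^2$ is noncyclic, which forces $F^2=1$. Consequently $|A|,|B|\le2^{e+1}$.

The group $G/F$ has no nontrivial normal 2-subgroup. If $e\ge1$, the involution of $C$ therefore does not centralize $O$, and $C$ has a regular orbit on $O\setminus\{1\}$. In all cases $|O|>2^e$, so $|G|>4^e|F|$. This proves the result when $|F|\ge8$.

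Finally let $|F|\le4$, and let $X$ be the preimage of $O$ in $G$. Since $F$ is a central Sylow subgroup of $C_X(F)$, we have $C_X(F)=F\times Y$, where $Y$ has odd order and is normal in $G$. So $Y=1$. Then $C_G(F)/F$ meets $O$ trivially, so it is a normal 2-subgroup of $G/F$ and is trivial.

Thus $G/F$ embeds in $\operatorname{Aut}(F)$, and $G$ is $A_4$ or $S_4$. In $A_4$ there is no pair $A,B$ as stated. In $S_4$, nonconjugacy gives $|A||B|\le8$. ∎

## 5. Simple groups

For a simple group, one suitable extendable subgroup is enough.

**Lemma 5.1.** *Let $G$ be nonabelian simple, and let $H<G$ be tight and extendable. Then $G$ is tight if either*

*(a) $H$ is maximal, or*

*(b) $\dim V^H<\frac13\dim V$ for every nontrivial irreducible representation $V$ of $G$.*

*Proof.* Suppose that $v$ is an obstruction. By Lemma 2.3 and the invariance of $v$,
$$(e_J^\perp\otimes e_J^\perp\otimes e_J^\perp)v=0\qquad\text{for every conjugate }J\text{ of }H. \tag{3}$$

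(a) We have $H\ne1$ and $N_G(H)=H$. A simple group is not a Frobenius group, so there is a conjugate $H'\ne H$ with $K=H\cap H'\ne1$.

For $J=H,H'$ we have $e_K^\perp e_J^\perp=e_K^\perp$. By (3), the vector $(e_K^\perp\otimes e_K^\perp\otimes1)v$ is therefore fixed by both $H$ and $H'$ acting on the third factor. These subgroups generate $G$, and $V_3^G=0$. So this vector is zero. Likewise $(e_K^\perp\otimes1\otimes e_K^\perp)v=0$.

Thus $u=(e_K^\perp\otimes1\otimes1)v$ is fixed by $K$ acting on the second factor, and by $K$ acting on the third. It is also fixed by the diagonal action of $K$, and hence by $K$ acting on the first factor. So $u=(e_K\otimes1\otimes1)u=0$. By Lemma 2.2, $K$ acts trivially on $V_1$. This contradicts simplicity.

(b) Letting $e_H$ act on each of the three factors gives three commuting orthogonal projections $\Pi_1,\Pi_2,\Pi_3$. They satisfy $1-\prod_i(1-\Pi_i)\le\sum_i\Pi_i$. By (3) and Lemma 2.2,
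$$
\|v\|^2\le\sum_i\langle\Pi_iv,v\rangle=\|v\|^2\sum_i\frac{\dim V_i^H}{\dim V_i}<\|v\|^2,
$$
a contradiction. ∎

Call a permutation $\pi$ of the left cosets of $H$ *balanced* if each double coset $D$ of $H$ equals $X^{-1}\pi(X)$ for exactly $|D|/|H|$ left cosets $X$. We also use Wilcox's condition:

> **(W)** There are permutations $\phi,\psi$ of the double cosets of $H$ such that $|D|=|\phi(D)|=|\psi(D)|$ and $\psi(D)\subseteq D\phi(D)$ for every $D$.

The next lemma is the construction of [HP, Theorem 1] and [W, Proposition 14 and Corollary 15]. We repeat it because we need extendability.

**Lemma 5.2.** *Condition (W) implies that a balanced permutation exists. If a balanced permutation exists and $H$ has a transversal, then $H$ is extendable.*

*Proof.* Assume (W). For each $D$, join left cosets $X\subseteq D$ and $Z\subseteq\psi(D)$ when $X^{-1}Z=\phi(D)$. This bipartite graph has an edge, its sides have equal size, and $H$ acts on it transitively on each side. So it is regular and has a perfect matching. Together these matchings form a balanced permutation.

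Now let $\pi$ be balanced. Choose elements $y_i$ that represent both the left and the right cosets of $H$, with $y_1=1$. Each double coset $D$ contains $|D|/|H|$ of them. We may therefore list the left cosets as $X_i$ so that $X_i^{-1}\pi(X_i)=Hy_iH$. Choose $x_i\in X_i$ and $z_i\in\pi(X_i)$ with $x_iy_i=z_i$.

Let $T$ be a transversal of $H$. For each $i$ and each $(a,b)\in T$, write $y_ia=hy_j$ with $h\in H$, and take the cell $(x_ih,\,y_jb)$. Its symbol is $z_iab$. The pair $(i,(a,b))$ can be recovered in each of three ways:

- The symbol determines $i$ and $ab$.
- The row determines $i$ and $h$, and then $a$, because $h^{-1}y_i=y_ja^{-1}$.
- The column determines $j$ and $b$, hence $a$, and then $i$, because $Hy_i=Hy_ja^{-1}$.

So these $|G|$ cells form a transversal. Those with $i=1$ are $(x_1a,b)$ for $(a,b)\in T$. Multiplying all rows on the left by $x_1^{-1}$ gives a transversal containing $T$. ∎

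We quote the double coset verifications made in the proof of the Hall–Paige conjecture.

**Theorem 5.3** (Wilcox, Evans, Bray). *Every nonabelian finite simple group $G$ satisfies at least one of the following.*

*(i) It has a good maximal subgroup satisfying (W).*

*(ii) It is $\mathrm{PSL}_2(q)$, $\mathrm{PSU}_3(q)$ or ${}^2G_2(q)$, with $q$ odd and with Cartan subgroup of even order.*

The sources, following the classification, are as follows.

- For $A_m$, take $A_{m-1}$. Both double cosets satisfy $D\subseteq D^2$, which is (W) with $\phi=\psi=\mathrm{id}$.
- For groups of Lie type other than the Tits group and those in (ii), [W, Lemmas 17 and 18] give a good maximal parabolic subgroup with $D\subseteq D^2$ for all $D$.
- For the Tits group and the sporadic groups other than $J_4$, Evans [E2] verifies (W) for good point stabilizers of primitive permutation representations. See also [E3, Part II].
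- For $J_4$, [B+, §2] verifies (W) for the maximal subgroup $2^{1+12}_+.(3\cdot M_{22}{:}2)$.

**Proposition 5.4.** *A nonabelian simple group $G$ is tight if all its good proper subgroups are tight.*

*Proof.* In case (i) of Theorem 5.3, apply Lemmas 5.2 and 5.1(a). This includes $\mathrm{PSL}_2(5)\cong A_5$.

For the remaining groups in case (ii), we use their standard rank-one structure. The group $G$ is doubly transitive on $G/B$, where $B=U\rtimes C$ is a Borel subgroup. The subgroup $U$ is regular on the points other than $B$, and has odd order $|U|\ge9$. The Cartan subgroup $C=\langle h_0\rangle$ is a two-point stabilizer and is cyclic of even order. Since $U$ is good, it is tight.

*The subgroup $U$ is extendable.* By double transitivity, some involution $w$ interchanges the two points whose stabilizer is $C$. The proper subgroup $R=C\cup wC$ contains a Klein four-group. So it is good, and therefore has a transversal.

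By the Bruhat decomposition, $R$ is a set of representatives for the double cosets of $U$. The quotient $|UxU|/|U|$ is $1$ for $x\in C$ and $|U|$ for $x\in wC$.

Partition the $|U|+1$ points of $G/B$ into pairs, each written as $\{gB,gwB\}$. The left $U$-cosets in such a pair are $gxU$ for $x\in R$, and
$$(gxU)^{-1}(gx'U)=Ux^{-1}x'U .$$

On one pair, send $gaU$ to $gabU$, where $(a,b)$ runs through a transversal of $R$. This uses every double coset once. On each of the other $(|U|-1)/2$ pairs, use the permutation of $R$ given by
$$wh^{-1}w\mapsto wh,\qquad h^{-1}w\mapsto hh_0\qquad(h\in C).$$
The corresponding values of $x^{-1}x'$ are $wh^2$ and $wh^2h_0$. They cover $wC$ exactly twice, since $C$ is cyclic of even order. The resulting permutation of $G/U$ is balanced, so Lemma 5.2 applies.

*The subgroup $U$ satisfies Lemma 5.1(b).* Let $V$ be nontrivial and irreducible, with $V^U\ne0$. Then $V$ is a constituent of $I=\operatorname{Ind}_B^G\chi$ for a linear character $\chi$ of $B/U$. We have $\dim I=|U|+1$ and $\dim I^U=2$. By Frobenius reciprocity, every constituent of $I$ has a nonzero $U$-fixed vector.

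So either $V=I$ and $\dim V^U/\dim V\le1/5$, or $\dim V^U=1$. In the second case we need $\dim V\ge4$. Note that $V$ is faithful.

For $\mathrm{PSU}_3(q)$ and ${}^2G_2(q)$, the group $U$ is nonabelian of odd order. So $V$ has a $U$-constituent of degree at least 3, in addition to its fixed vector. For $\mathrm{PSL}_2(q)$, the nontrivial characters of $U$ occurring in $V$ form $C$-orbits of size $(q-1)/2\ge4$. ∎

## 6. Proof of Theorem A

Let $G$ be a good group of least order that is not tight. The trivial group is tight. By Lemma 2.4 and Proposition 5.4, $G$ is not simple. By Proposition 3.1(a):

> $(*)$ There is no normal subgroup $1<N<G$ with both $N$ and $G/N$ good.

Hence $G$ has even order, so its Sylow 2-subgroups are noncyclic. Also by $(*)$, it has no nontrivial normal subgroup of odd order.

Suppose that a proper quotient $G/N_0$ has noncyclic Sylow 2-subgroups. Take a minimal normal subgroup $N\le N_0$ of $G$. Then $G/N$ is good of even order, so $N$ is not good, by $(*)$. A group with a nontrivial cyclic Sylow 2-subgroup has a characteristic subgroup of index two. Hence $|N|=2$, and Proposition 3.1(b) gives a contradiction.

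So every proper quotient of $G$ has cyclic Sylow 2-subgroups. A noncyclic 2-group maps onto the Klein four-group, which is tight by Lemma 2.4. Therefore $G$ is not a 2-group, and it satisfies the hypotheses of Lemma 4.3.

Let $N\neq 1$ be a maximal normal subgroup of $G$. By $(*)$, the simple group $G/N$ has even order. Its Sylow 2-subgroups are cyclic, so $|G/N|=2$.

If $N$ were not good, it would have a characteristic normal 2-complement. That complement would be trivial, making $G$ a 2-group. So $N$ is good, and hence tight.

Lemmas 4.2 and 4.3 now supply the elements $s,t$ of Proposition 4.1. So $G$ is tight, a contradiction. ∎

## 7. Proof of Theorem B

If $(n,s)=(2,1)$, the arrays are the $2^{k-1}$ antipodal pairs in $[2]^k$. They are disjoint, so the dimension is $2^{k-1}-1$. Assume from now on that $(n,s)\ne(2,1)$.

For $u\subseteq[k]$, let $W_u\subseteq(\mathbb R^n)^{\otimes k}$ be the tensor product with factor $\mathbf 1^\perp$ in the positions of $u$ and $\mathbb R\mathbf 1$ elsewhere. These spaces give an orthogonal decomposition into pairwise nonisomorphic irreducible $S_n^k$-modules, with $\dim W_u=(n-1)^{|u|}$.

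The direction space of the polytope is the $S_n^k$-module spanned by the vectors $1_C-n^{s-k}\mathbf 1$. So, as in [Bu, L], it is the sum of those $W_u$, $u\ne\emptyset$, on which some array has a nonzero projection.

The norms of these projections do not depend on the array, a fact that goes back to Delsarte [D]. We compute them directly. Fix an array $C$ and put
$$w_u=n^{k-2s}\,\|\operatorname{proj}_{W_u}1_C\|^2 .$$
The functions depending only on the coordinates in $u$ form the space $\bigoplus_{u'\subseteq u}W_{u'}$. Let $|u|=j$, and let $N_x$ count the elements of $C$ that restrict to $x\in[n]^u$. The projection of $1_C$ onto this space has squared norm $n^{j-k}\sum_xN_x^2$.

The sum $\sum_xN_x^2$ equals $n^{2s-j}$ for $j\le s$, and $n^s$ for $j\ge s$. Hence $w_u=w_j$ depends only on $j$, and
$$\sum_{i=0}^j\binom jiw_i=n^{\max(0,\,j-s)} .$$
Use this equation to define $w_j$ for all $j\ge0$. Its right side has generating function
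$$A(x)=\frac1{1-x}+\frac{(n-1)x^{s+1}}{(1-x)(1-nx)} .$$
Binomial inversion gives
$$
\sum_{j\ge0}w_jy^j=\frac1{1+y}A\Bigl(\frac y{1+y}\Bigr)=1+\frac{(n-1)y^{s+1}}{(1+y)^s\,(1-(n-1)y)} .
$$
Thus $w_1=\dots=w_s=0$, and for $m\ge0$,
$$
w_{s+1+m}=(n-1)^{m+1}\sum_{i=0}^m(-1)^it_i,\qquad t_i=\binom{s-1+i}{i}(n-1)^{-i}. \tag{4}
$$
In particular $w_{s+1}>0$, which proves the theorem for $k=s+1$.

Let $k\ge s+2$. Then $w_{s+2}=(n-1)(n-1-s)$ is a positive multiple of a squared norm. So $s\le n-1$, and hence $n\ge3$. The ratio
$$\frac{t_{i+1}}{t_i}=\frac{s+i}{(i+1)(n-1)}$$
is less than $1$, except that it equals $1$ when $i=0$ and $s=n-1$.

Grouping the terms of (4) in consecutive pairs shows that $w_{s+1+m}>0$, except that $w_{s+2}=0$ when $s=n-1$. The direction space is therefore the sum of all $W_u$ with $|u|>s$, except that those with $|u|=n+1$ are omitted when $s=n-1$. This gives the stated dimensions. ∎

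The numbers $\binom kjw_j$ form the weight distribution of the formal dual of an MDS code. For related results on the weights of MDS codes, see [EGS, A].

## References

[A] T. L. Alderson, On the weights of general MDS codes, *IEEE Trans. Inform. Theory* 66 (2020).

[AMM] G. Appa, D. Magos, I. Mourtos, On multi-index assignment polytopes, *Linear Algebra Appl.* 416 (2006), 224–241.

[B+] J. N. Bray, Q. Cai, P. J. Cameron, P. Spiga, H. Zhang, The Hall–Paige conjecture, and synchronization for affine and diagonal groups, *J. Algebra* 545 (2020), 27–42; arXiv:1811.12671.

[Bu] D. A. Bulutoglu, Finding the dimension of a non-empty orthogonal array polytope, *Discrete Optim.* 45 (2022), 100727.

[D] P. Delsarte, An algebraic approach to the association schemes of coding theory, *Philips Res. Rep. Suppl.* 10 (1973).

[E1] A. B. Evans, The existence of complete mappings of finite groups, *Congr. Numer.* 90 (1992), 65–75.

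[E2] A. B. Evans, The admissibility of sporadic simple groups, *J. Algebra* 321 (2009), 105–116.

[E3] A. B. Evans, *Orthogonal Latin Squares Based on Groups*, Springer, 2018.

[EGS] M. F. Ezerman, M. Grassl, P. Solé, The weights in MDS codes, *IEEE Trans. Inform. Theory* 57 (2011), 392–396.

[HP] M. Hall, L. J. Paige, Complete mappings of finite groups, *Pacific J. Math.* 5 (1955), 541–549.

[L] J. Lee, The dimension of multi-index assignment polytopes and Latin-square transversal polytopes, via association schemes, arXiv:2611.12780 (2026).

[MP] A. Müyesser, A. Pokrovskiy, A random Hall–Paige conjecture, *Invent. Math.* (2025); arXiv:2204.09666.

[W] S. Wilcox, Reduction of the Hall–Paige conjecture to sporadic simple groups, *J. Algebra* 321 (2009), 1407–1428. Numbering as in arXiv:1010.1323.

[WYF] S. Wang, S. Yu, T. Feng, Complete mappings stabilizing Sylow 2-subgroups in central quotients of special linear groups, arXiv:2610.17631 (2026).
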